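\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,enumerate,array,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\bb{\mathcal B}
\def\uu{\mathcal U}
\def\vv{\mathcal V}
\def\f{\infty}
\def\al{\alpha}
\def\si{\sigma}
\def\de{\delta}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textsc{#1.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Bases in which some numbers have exactly two expansions:\\
the smallest accumulation point of every order}
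\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal B_2$ be the set of bases in which some number has exactly two expansions. Komornik and Kong found the smallest elements of its first two derived sets, and asked for those of the others. We determine the smallest element of every derived set, and we identify the topological type of the initial segments of $\mathcal B_2$ cut out by the Thue--Morse bases $q_n$. Each $q_n$ with $n\ge2$ turns out to be isolated from the left in $\mathcal B_2$, and to have Cantor--Bendixson rank exactly two. We also prove that $\mathcal B_2$ has isolated points, and points of every finite rank, above the Komornik--Loreti constant, and that its derived set of infinite order is perfect. Together with an example on multiple representations, this settles five questions of Komornik and Kong.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

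Let $q\in(1,2]$. A sequence $(c_i)$ of zeros and ones is a \emph{$q$-expansion} of $x$ if
\[
x=((c_i))_q:=\sum_{i=1}^\f\frac{c_i}{q^i}.
\]
Below the Golden Ratio $\varphi$, every $x\in(0,1/(q-1))$ has a continuum of expansions, as Erd\H os, Jo\'o and Komornik showed in \cite{EJK}. In larger bases the set $\uu_q$ of numbers with a unique expansion is nontrivial; its size was found by Glendinning and Sidorov \cite{GS}, and its topology by de Vries and Komornik \cite{DK}.

Write $\uu:=\set{q:1\in\uu_q}$. Komornik and Loreti \cite{KL1} proved that $\uu$ has a least element $q_{KL}\approx1.78723$. The expansion of $1$ in this base is
\[
\tau=\tau_1\tau_2\cdots=1101\,0011\,0010\,1101\cdots,
\]
where $(\tau_i)_{i\ge0}$ is the Thue--Morse sequence: $\tau_0=0$, $\tau_{2i}=\tau_i$ and $\tau_{2i+1}=1-\tau_i$. The closure $\ov\uu$ is a Cantor set, and it lies in a slightly larger closed set $\vv$, whose definition is recalled in Section \ref{s2}. Every connected component $(p_0,p_0^*)$ of $(1,2]\setminus\ov\uu$ meets $\vv$ in a sequence $p_1<p_2<\cdots$ tending to $p_0^*$; see \cite{KL2,DK}. For the first component $(1,q_{KL})$ we write $q_n$ instead of $p_n$. These bases are given by $(\tau_1\cdots\tau_{2^n}0^\f)_{q_n}=1$, so that
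\[
q_1=\varphi,\quad q_2\approx1.754878,\quad q_3\approx1.784599,\quad q_4\approx1.787207.
\]

This paper is about the set
\[
\bb_2:=\set{q\in(1,2]:\text{some number has exactly two $q$-expansions}}.
\]
It was introduced by Sidorov \cite{S}. He proved that $q\in\bb_2$ if and only if $1\in\uu_q-\uu_q$, that $q_2$ is the second smallest element of $\bb_2$, and that $[\varphi_3,2]\subset\bb_2$, where $\varphi_3\approx1.83929$ is the Tribonacci number.

Let $\bb_2^{(0)}:=\bb_2$, let $\bb_2^{(j+1)}$ be the set of accumulation points of $\bb_2^{(j)}$, and let $\bb_2^{(\f)}:=\bigcap_j\bb_2^{(j)}$. The isolated points of $\bb_2^{(j)}$ are said to have \emph{rank} $j$. The following theorem collects the results of \cite[Theorems 1.5, 1.7, 1.9 and Proposition 6.2]{KK} from which we start. See Cai and Li \cite{CL} for larger alphabets.

\begin{theorem}[Komornik and Kong]\label{t11}\mbox{}
\begin{enumerate}[\upshape(i)]
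\item $\bb_2$ is compact, and $\bb_2\cap(1,q_{KL})$ is countable.
\item $\ov\uu\subset\bb_2^{(\f)}$, $\vv\setminus\set\varphi\subset\bb_2^{(2)}$, and $\min\bb_2^{(1)}=\min\bb_2^{(2)}=q_2$.
\item $q_{j+1}\le\min\bb_2^{(2j)}<q_{2j+1}$ for $j\ge1$, and $\min\bb_2^{(\f)}=q_{KL}$.
\item In every component, $\bb_2^{(n)}$ meets $(p_n,p_{n+1})$ for all $n\ge2$.
\item $\dim_H(\bb_2\cap(q_{KL},q_{KL}+\de))<1$ for some $\de>0$.
\end{enumerate}
\end{theorem}

We answer the following questions from \cite[Section 9]{KK}, keeping their original numbers.
\begin{itemize}
\item[Q1.] Are there isolated points of $\bb_2$ above $q_{KL}$?
\item[Q3.] Which base is $\min\bb_2^{(j)}$ when $j\ge3$?
\item[Q6.] Does every base of $\bb_2\cap(1,q_{KL})$ come from only one pair of unique expansions?
\item[Q7.] Are the bases $q_n$ isolated from the left in $\bb_2$?
\item[Q8.] Can some $q_n$ belong to $\bb_2^{(3)}$?
\end{itemize}

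For $n\ge3$ and $2^n<i\le3\cdot2^{n-1}$ consider the equation
\begin{equation}\label{e11}
\bigl(\tau_1\cdots\tau_{2^{n-1}-1}(\tau_{2^{n-1}}\cdots\tau_{2^n-1})^\f\bigr)_q=1+\frac1{q^i(q^2-1)}.
\end{equation}
We shall see that it has exactly one root $r_{n,i}$ in $(q_n,q_{n+1})$, and that $r_{n,i}$ is strictly increasing in $i$. Our main result is the following.

\begin{theorem}\label{t12}\mbox{}
\begin{enumerate}[\upshape(i)]
\item For every $n\ge3$ we have
\[
\min\bb_2^{(n)}=r_{n,2^n+1}\in(q_n,q_{n+1}).
\]
\item For every $n\ge4$ we have
\[
\bb_2^{(n)}\cap(1,q_{n+1}]=\set{r_{n,i}:2^n<i\le3\cdot2^{n-1}}.
\]
For $n=3$ the left side has exactly three further elements, approximately $1.78586$, $1.78705$ and $1.78712$.
\item For every $n\ge2$ the set $\bb_2\cap(1,q_{n+1}]$ is homeomorphic to the ordinal $\omega^n\cdot m_n+1$, where $m_2=3$, $m_3=7$, and $m_n=2^{n-1}$ for $n\ge4$.
\end{enumerate}
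\end{theorem}

\begin{remarks}\label{r13}\mbox{}
\begin{itemize}
\item Part (i) answers Q3 for all orders. For instance, $\min\bb_2^{(3)}\approx1.78507$ and $\min\bb_2^{(4)}\approx1.787209$.
\item Theorem \ref{t11} (iii) leaves $j$ of the intervals $[q_n,q_{n+1})$ as possible locations of $\min\bb_2^{(2j)}$. By part (i) it is always the last one.
\end{itemize}
\end{remarks}

The same analysis gives a positive answer to Q7 and a negative answer to Q8.

\begin{theorem}\label{t14}
For every $n\ge2$ the base $q_n$ is isolated from the left in $\bb_2$, and it has rank exactly two.
\end{theorem}

Our last theorem concerns the bases above $q_{KL}$.

\begin{theorem}\label{t15}\mbox{}
\begin{enumerate}[\upshape(i)]
\item For all $j\ge0$ and $\de>0$, the interval $(q_{KL},q_{KL}+\de)$ contains infinitely many points of $\bb_2$ of rank $j$.
\item The set $\bb_2^{(\f)}$ is perfect. Hence the Cantor--Bendixson rank of $\bb_2$ is $\omega$.
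\end{enumerate}
\end{theorem}

\begin{remark}\label{r16}
The case $j=0$ of (i) answers Q1 positively. The answer to Q6 is negative: in Example \ref{ex} a single base below $q_{KL}$ comes from infinitely many pairs.
\end{remark}

It is known from \cite{KK} that the rank of a base is governed by the periods of the pairs of unique expansions that produce it. The difficulty is to exclude unexpected pairs with short periods. We do this by renormalization. Removing one layer of the Thue--Morse substitution replaces the base $q$ by $q^2>3$, and in such a base an equality between sums of two expansions holds digit by digit. This argument applies in all but six initial configurations, and these are settled by a short explicit computation.

Section \ref{s2} contains the facts on unique expansions that we need. The derived sets are described in Section \ref{s3}, and Theorem \ref{t15} is deduced in Section \ref{s4}. From Section \ref{s5} on we work below $q_{KL}$. The renormalization is carried out in Section \ref{s6}, and the six exceptional cases are treated in Section \ref{s7}. Theorems \ref{t12} and \ref{t14} are proved in Section \ref{s8}. Section \ref{s9} contains the example and some open questions.

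\section{Unique expansions}\label{s2}

Unless stated otherwise, sequences $c=c_1c_2\cdots$ have digits $0$ and $1$. They are ordered lexicographically and carry the product topology. We write $\si$ for the shift and $\ov c=(1-c_i)$ for the \emph{reflection} of $c$. A \emph{factor} is a block of consecutive digits. Sums of sequences are taken digit by digit, without carries. Throughout the paper
\[
z:=\frac1q,\qquad c(z):=\sum_{i\ge1}c_iz^i,\qquad t:=\frac z{1-z}-1.
\]

Let $\al(q)$ be the quasi-greedy expansion of $1$, that is, its largest expansion with infinitely many ones. It is strictly increasing in $q$. The set $\uu_q'$ of unique expansions consists of the sequences $c$ such that
\begin{equation}\label{e21}
\si^ic<\al(q)\ \text{ if }c_i=0,\qquad \si^ic>\ov{\al(q)}\ \text{ if }c_i=1,
\end{equation}
and the map $c\mapsto c(z)$ is strictly increasing on $\uu_q'$. The set $\vv$ consists of the bases $p$ such that $\ov{\al(p)}\le\si^i\al(p)\le\al(p)$ for all $i\ge0$. For these facts see \cite{EJK,KL2,DK}.

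Fix a component $(p_0,p_0^*)$ of $(1,2]\setminus\ov\uu$. For $n\ge0$ let $Y_n$ be the set of sequences that satisfy \eqref{e21} for $q=p_n$ with weak inequalities, where $\al(1):=0^\f$. The sets $Y_0\subset Y_1\subset\cdots$ are compact, and invariant under shift and reflection. The next lemma is contained in \cite[Theorems 1.4, 1.6 and 1.7]{DK}.

\begin{lemma}\label{l21}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\uu_q'=Y_n$ for all $q\in(p_n,p_{n+1}]$.
\item If $n\ge1$, then the points of $Y_n\setminus Y_{n-1}$ are isolated in $Y_n$.
\item If $p_0>1$, then $Y_0$ has no isolated points. If $p_0=1$, then $Y_0=\set{0^\f,1^\f}$.
\end{enumerate}
\end{lemma}

By (i) and continuity, $c\mapsto c(z)$ is non-decreasing on $Y_n$ whenever $q\ge p_n$. We also need a two-sided form of the density statement in \cite[Theorem 1.4]{DK}.

\begin{lemma}\label{l22}
Let $n\ge1$. Every nonconstant $c\in Y_{n-1}$ is a limit of larger elements of $Y_n$, and also of smaller ones.
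\end{lemma}

\begin{pf}
Put $\al:=\al(p_n)$. Since $c\in\uu_{p_n}'$ is not constant, there are arbitrarily large $i$ with $c_i=0$. For such an $i$, let $j\le i$ be the least index for which $c_j=0$ and $c_{j+1}\cdots c_i$ is a prefix of $\al$ (possibly empty). Then $c':=c_1\cdots c_j\al$ is larger than $c$ and has the same first $i$ digits.

We check that $c'\in Y_n$. If $k<j$ and $c_k=0$, then $c_{k+1}\cdots c_i$ is smaller than the prefix of $\al$ of the same length, by the choice of $j$. Hence $\si^kc'<\al$. If $k<j$ and $c_k=1$, then $\si^kc'>\si^kc>\ov\al$. For $k\ge j$ both inequalities follow from $p_n\in\vv$. Smaller approximations are obtained by reflection.
\end{pf}

We define the \emph{level} $\ell(c)$ of a sequence $c\in\bigcup_nY_n$ as the least $n$ with $c\in Y_n$, with one exception: if $p_0>1$, then we put $\ell(c):=-\f$ for $c\in Y_0$.

\section{Description of the derived sets}\label{s3}

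Set
\[
F_{c,d}(z):=\frac z{1-z}-1-c(z)-d(z).
\]
A \emph{representation} of $q$ is a pair $(c,d)$ of nonconstant sequences with $F_{c,d}(z)=0$, that is,
\begin{equation}\label{e31}
c(z)+d(z)=t.
\end{equation}
This equation says that $\ov c(z)-d(z)=1$. If $q\notin\uu$, then $t\notin\uu_q$ by reflection, so no solution of \eqref{e31} in $\uu_q'\times\uu_q'$ has a constant member. By Sidorov's criterion, a base $q\notin\uu$ thus belongs to $\bb_2$ if and only if it has a representation in $\uu_q'\times\uu_q'$.

The following variant of \cite[Lemma 3.4]{KK} does not require $c$ and $d$ to be unique expansions.

\begin{lemma}\label{l31}
If $c$ and $d$ begin with $00$ and have no factor $111$, then $F_{c,d}$ is strictly increasing on $(0,0.57]$.
\end{lemma}

\begin{pf}
It is enough to show that $(1-z)^2\sum_i ic_iz^{i-1}<1/2$. The terms $iz^{i-1}$ decrease for $i\ge3$, and each block $c_{3k}c_{3k+1}c_{3k+2}$ contains a zero. So the sum is largest for $c=00(110)^\f$. The term $3z^2(1-z)^2$ is at most $3/16$, and $z^{i-1}(1-z)^2$ increases on $(0,0.6]$ when $i\ge4$. This gives the bound
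\[
\frac3{16}+0.43^2\sum_{i\ge4,\ i\not\equiv2\ (\mathrm{mod}\ 3)}i\cdot0.57^{i-1}<0.1875+0.1849\cdot1.56<\frac12.
\]
\end{pf}

Suppose now that $[p_n,p_{n+1}]\subset[q_2,\varphi_3]$. On this interval $z<0.57$ and $t\le z^2$. Hence both members of a representation in $Y_n\times Y_n$ begin with $00$. They have no factor $111$, because $\al(\varphi_3)=(110)^\f$. So Lemma \ref{l31} applies to them. Let
\[
E_{n,j}:=\set{q\in[p_n,p_{n+1}]:q\text{ has a representation in $Y_n\times Y_n$ with }\ell(c)+\ell(d)\le2n-j}.
\]
For the first component, part (ii) below is essentially \cite[Proposition 7.8]{KK}, and we follow the idea of its proof.

\begin{lemma}\label{l32}
Let $[p_n,p_{n+1}]\subset[q_2,\varphi_3]$, $J:=(p_n,p_{n+1})$ and $j\ge0$.
\begin{enumerate}[\upshape(i)]
\item Every accumulation point $q\ne p_0$ of $E_{n,j}$ belongs to $E_{n,j+1}$.
\item $\bb_2^{(j)}\cap J=E_{n,j}\cap J$.
\item If $j<n$, then $\bb_2^{(j)}$ accumulates from both sides at every point of $\bb_2^{(j+1)}\cap J$.
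\end{enumerate}
\end{lemma}

\begin{pf}
(i) Take $s_i\in E_{n,j}\setminus\set q$ tending to $q$, with representations $(c^i,d^i)$ as in the definition of $E_{n,j}$. We may assume that these converge to some $(c,d)$ and that their levels do not depend on $i$. Then $F_{c,d}(z)=0$.

Suppose that $d=0^\f$. Then $c(z)=t$, so $c\notin\uu_q'$. This forces $q=p_n$ and $c\in Y_n\setminus Y_{n-1}$. By Lemma \ref{l21} (ii) we have $c^i=c$ for large $i$. But then $F_{c,d}(1/s_i)=d^i(1/s_i)>0=F_{c,d}(z)$ while $1/s_i<z$, contrary to Lemma \ref{l31}. In the same way $c\ne0^\f$, so $(c,d)$ is a representation.

By Lemma \ref{l31} we have $(c^i,d^i)\ne(c,d)$; say $c^i\ne c$ for infinitely many $i$. Then $\ell(c)\le\ell(c^i)-1$ by Lemma \ref{l21} (ii), and $\ell(d)\le\ell(d^i)$. Hence $q\in E_{n,j+1}$.

(ii) The case $j=0$ is Sidorov's criterion. By (i) and induction, it remains to show that each $q\in E_{n,j+1}\cap J$ is an accumulation point of $E_{n,j}$. Take a representation with $\ell(c)+\ell(d)\le2n-j-1$ and $\ell(c)\le\ell(d)$, so that $\ell(c)<n$. There are sequences $c^i\ne c$ of level at most $\ell(c)+1$ that tend to $c$. This follows from Lemma \ref{l22}, or from Lemma \ref{l21} (iii) if $\ell(c)=-\f$. By Lemma \ref{l31}, for large $i$ the pair $(c^i,d)$ represents a base $s_i\in E_{n,j}$, and $s_i\to q$. Moreover $s_i<q$ if $c^i>c$, and $s_i>q$ if $c^i<c$.

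(iii) If $\ell(c)$ is finite, then Lemma \ref{l22} lets us choose the $c^i$ above on either side of $c$. If $\ell(c)=-\f$, we choose them in $Y_1$, again on either side. Then $\ell(c^i)+\ell(d)\le1+n\le2n-j$.
\end{pf}

\section{Proof of Theorem \ref{t15}}\label{s4}

\begin{pf}[Proof of Theorem \ref{t15}]
(i) By Theorem \ref{t11} (v) we may assume that $q_{KL}+\de<\varphi_3$ and that $\bb_2$ has no interior point in $(q_{KL},q_{KL}+\de)$. Since $\ov\uu$ is a Cantor set, this interval contains infinitely many components $(p_0,p_0^*)$. In any of them let $J:=(p_n,p_{n+1})$ with $n=j+2$. By Theorem \ref{t11} (iv), $\bb_2^{(j)}\cap J$ is a nonempty proper subset of $J$, and it is closed in $J$. So one of its points is isolated from one side in $\bb_2^{(j)}$. By Lemma \ref{l32} (iii) this point is not in $\bb_2^{(j+1)}$, and thus it has rank $j$.

(ii) The perfect set $\ov\uu\cup[\varphi_3,2]$ lies in $\bb_2^{(\f)}$. Let $q$ be any other point of $\bb_2^{(\f)}$. Since $\varphi_3\in\ov\uu$, the component containing $q$ lies in $(q_{KL},\varphi_3)$. A small punctured neighborhood $G$ of $q$ is covered by at most two intervals $(p_n,p_{n+1})$. For $j\ge2n$ the set $E_{n,j}$ does not depend on $j$, because one of the two levels must be $-\f$. Hence $\bb_2^{(j)}\cap G=\bb_2^{(\f)}\cap G$ for large $j$. Since $q\in\bb_2^{(j+1)}$, it is not isolated in $\bb_2^{(\f)}$. So the derivation stops at $\omega$, and by (i) it does not stop earlier.
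\end{pf}

\section{Explicit description of unique expansions below $q_{KL}$}\label{s5}

From now on we work in the component $(1,q_{KL})$. We write $X_n$ for $Y_n$, and we put $X:=\bigcup_nX_n$. The symbol $\al_n$ denotes the sequence
\[
\al_n:=\al(q_n)=(\tau_1\cdots\tau_{2^n-1}0)^\f<\tau.
\]
Let $\mu$ be the substitution $0\mapsto01$, $1\mapsto10$, and let $\Phi(e):=0\mu(e)$. Both maps are strictly increasing. From $\mu(0\tau)=0\tau$ we get
\begin{equation}\label{e51}
\Phi^n(e)=\ov{\tau_1\cdots\tau_{2^n-1}}\,\mu^n(e),\qquad\Phi(\ov\tau)=\ov\tau,\qquad\ov{\al_n}=\Phi^n(1^\f).
\end{equation}
In particular $\al_{n+1}=1\mu(\al_n)$.

The next lemma is a recursive form of the description of unique expansions in \cite{GS} and \cite[Corollary 7.1]{KK}.

\begin{lemma}\label{l51}
Let $v$ run over the words $0^a$ and $1^a$ with $a\ge0$.
\begin{enumerate}[\upshape(i)]
\item The nonconstant elements of $X_{n+1}$ are the sequences $v\mu(e)$ with $e\in X_n$.
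\item If $c\in X$ and $v\mu(0^\f)\le c\le v\mu(1^\f)$, then $c=v\mu(e)$ with $e\in X$ and $\ell(c)=\ell(e)+1$.
\item If $c\in X$ and $0^M\Phi^n(0^\f)\le c\le0^M\Phi^n(1^\f)$ with $M\ge0$ and $n\ge1$, then $c=0^M\Phi^n(e)$ with $e\in X$ and $\ell(c)=\ell(e)+n$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) Let $c\in X_{n+1}$ be nonconstant. Since $\al_{n+1}\le11(01)^\f$, neither $011(01)^k1$ nor its reflection is a factor of $c$, for any $k\ge0$. So after the initial run of equal digits, all indices $i$ with $c_i=c_{i+1}$ have the same parity. Hence $c=v\mu(e)$ for some sequence $e$.

In a sequence of this form, the tail following a zero is either at most $(10)^\f\le\al_{n+1}$, or equal to $1\mu(\si^ie)$ with $e_i=0$. The latter is at most $\al_{n+1}$ exactly when $\si^ie\le\al_n$. By symmetry, $v\mu(e)\in X_{n+1}$ if and only if $e\in X_n$.

(ii) The intervals $[v\mu(0^\f),v\mu(1^\f)]$ meet only at their endpoints, and these have level one. So (ii) follows from (i). Applying (ii) $n$ times gives (iii).
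\end{pf}

\begin{lemma}\label{l52}
Let $c\in X$.
\begin{enumerate}[\upshape(i)]
\item The words $0111$, $011011$, $0110101$ and their reflections are not factors of $c$.
\item If $0\tau_1\cdots\tau_{2^k}$ or its reflection $\tau_{2^{k+1}}\cdots\tau_{3\cdot2^k}$ is a factor of $c$, then $\ell(c)\ge k+1$. Thus the factors $01$, $011$, $01101$, or their reflections, force $\ell(c)\ge1,2,3$ respectively.
\item If $\ell(c)=k\ge1$, then $c_{i+2^{k-1}}=1-c_i$ for large $i$, and the least eventual period of $c$ is $2^k$.
\item If the word $u$ contains both digits and $u0x,\,u1y\in X$, then $y<x$.
\end{enumerate}
\end{lemma}

\begin{pf}
In an element of $X_k$, every tail following a zero is at most $\al_k<\tau$. This gives (i) and (ii). A sequence of level $k$ ends with $\mu^k(0^\f)$ or $\mu^k(1^\f)$, which gives (iii).

In (iv) we may assume by reflection that $u$ ends with $1$. As $u1y$ has no factor $0111$, the word $u$ ends with $01$. Then $11y<\tau$ and $0x>\ov\tau$. Hence $y<\si^2\tau=0100\cdots<0101\cdots=\si\ov\tau<x$.
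\end{pf}

\section{Renormalization}\label{s6}

In this section we write, for a given $n\ge0$,
\[
w:=z^{2^n},\qquad H:=\frac w{1-w},\qquad P_n:=\prod_{0\le i<n}(1-z^{2^i}).
\]

\begin{lemma}\label{l61}
There is a number $\eta_n=\eta_n(q)$ such that for all sequences $e$,
\begin{equation}\label{e61}
\Phi^n(e)(z)=t+P_n\bigl(e(w)-\eta_n\bigr)\qtq{and}t=P_n(1-H+2\eta_n).
\end{equation}
If $q_{n+r}\le q<q_{KL}$ with $r\ge0$ and $n+r\ge1$, then $\ov\tau(w)<\eta_n\le\ov{\al_r}(w)$, with equality for $q=q_{n+r}$.
\end{lemma}

\begin{pf}
For $n=0$ take $\eta_0:=t$. We have $\Phi(e)(w)=w^3/(1-w^2)+(1-w)e(w^2)$. Define $\eta_{n+1}$ by $\eta_n=w^3/(1-w^2)+(1-w)\eta_{n+1}$. Then the first formula passes from $n$ to $n+1$. So does the second, because
\[
1-\frac w{1-w}+\frac{2w^3}{1-w^2}=(1-w)\Bigl(1-\frac{w^2}{1-w^2}\Bigr).
\]
For $q_{n+r}\le q<q_{KL}$ we have $\al_{n+r}(z)\le1<\tau(z)$, that is, $\ov\tau(z)<t\le\ov{\al_{n+r}}(z)$, with equality at $q_{n+r}$. Now use \eqref{e51} and the first formula.
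\end{pf}

The next lemma turns \eqref{e31} into a statement about digits.

\begin{lemma}\label{l62}
Let $N=n+r$ with $n\ge1$ and $r\ge3$. Let $q\in[q_N,q_{N+1}]$ have a representation $(c,d)\in X_N\times X_N$ with $c=\Phi^n(e)$. Suppose that $e=u0x$, where $u1$ is the prefix of $\ov{\al_r}$ of some length $m$, and that $m\le6$ or $q=q_N$.
\begin{enumerate}[\upshape(i)]
\item If $u$ begins with $001$, then $d=0^{m2^n}\Phi^n(e')$ for some $e'\in X_r$.
\item Whenever $d$ has this form, we have
\begin{align}
\tau+\si^m\ov\tau<x+e'&\le\al_r+\si^m\ov{\al_r}\qtq{if}m\le6,\label{e62}\\
x+e'&=\al_r+\si^m\ov{\al_r}\qtq{if}q=q_N.\label{e63}
\end{align}
\end{enumerate}
\end{lemma}

\begin{pf}
By \eqref{e61} we have $d(z)=P_n(\eta_n-e(w))$, and hence for every sequence $e'$,
\begin{equation}\label{e64}
d(z)-\bigl(0^{m2^n}\Phi^n(e')\bigr)(z)=w^mP_n\bigl(\psi(\eta_n)-e'(w)\bigr),
\end{equation}
where $\psi(\eta):=w^{-m}(\eta-e(w))-1+H-\eta$. The function $\psi$ is strictly increasing. If a sequence $\ov\beta$ begins with $u1$, then $\psi(\ov\beta(w))=(\beta+\si^m\ov\beta)(w)-x(w)$. This applies to $\beta=\al_r$, and also to $\beta=\tau$ if $m\le6$. Therefore Lemma \ref{l61} gives
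\begin{equation}\label{e65}
\begin{aligned}
x(w)+\psi(\eta_n)&\le(\al_r+\si^m\ov{\al_r})(w),&&\text{with equality if }q=q_N,\\
x(w)+\psi(\eta_n)&>(\tau+\si^m\ov\tau)(w)&&\text{if }m\le6.
\end{aligned}
\end{equation}
Since $w\le z^2<1/3$, evaluation at $w$ is strictly increasing on $\set{0,1,2}^\f$. So (ii) follows from \eqref{e64} and \eqref{e65}.

For (i), note that $e\in X_r$, so $x\le\al_r<\tau$. Under either hypothesis \eqref{e65} then gives $\psi(\eta_n)>0$. By Lemma \ref{l52} (iv) we have $\si^m\ov{\al_r}<x$, and so $\psi(\eta_n)<\al_r(w)<H$. By \eqref{e64}, $d(z)$ lies strictly between the values of $0^{m2^n}\Phi^n(0^\f)$ and $0^{m2^n}\Phi^n(1^\f)$. All three sequences are in $X_N$, so $d$ lies between the other two. Now apply Lemma \ref{l51} (iii).
\end{pf}

The following two lemmas show that \eqref{e62} and \eqref{e63} force high levels.

\begin{lemma}\label{l63}
Let $r\ge3$ and $e,e'\in X$. Suppose that $e$ equals $000x$, $00100x$ or $001010x$, and let $m=3$, $5$ or $6$ accordingly. If \eqref{e62} holds, then $\ell(e)+\ell(e')\ge r$.
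\end{lemma}

\begin{pf}
We use Lemma \ref{l52} (i), (ii) repeatedly. Put $S_m:=\tau+\si^m\ov\tau$. The bounds in \eqref{e62} begin as follows.
\[
\begin{array}{c|l|l}
m&S_m&\al_3+\si^m\ov{\al_3}\\\hline
3&1211\,0121\,10\cdots&1211\,1011\cdots\\
5&2102\,1021\,01\cdots&2111\,0111\cdots\\
6&1112\,0111\,10\cdots&1201\,1021\cdots
\end{array}
\]
Since $\al_r$ and $\tau$ share $2^r-1$ digits, $x+e'$ agrees with $S_m$ in the first $L:=2^r-m-1$ places.

\emph{First case: $r=3$.} If $m=3$, then $x+e'$ begins with $12110$ or $121110$, so neither $x$ nor $e'$ is constant. If $e$ and $e'$ both had level one, then $x_2=1$ would give $x=(01)^\f$, and then $e'=111(01)^\f$. But this sum begins with $121111$.

If $m=5$ or $m=6$, then $x\ge1011\cdots$ or $x\ge0101\cdots$ respectively, so $e'=1^\f$ violates the upper bound. Also $e'=0^\f$ violates the lower bound. Thus $\ell(e')\ge1$, and we are done unless $\ell(e)=1$. In that case $m=6$ and $x=(10)^\f$. Then $e'$ begins with $0$ and $x+e'>1^\f$, so $(01)^\f<e'<10^\f$. Hence $\ell(e')\ge2$.

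\emph{Second case: $r=4$.} Now $L\ge15-m$, and the sum contains both $0$ and $2$, so neither sequence is constant. If $m=3$, the sequence with digit $1$ in place $6$ must read $011010$ in places $5$--$10$. If $m=5$, the sequence with digit $1$ in place $5$ reads $01101$ in places $3$--$7$. In both cases its level is at least $3$. If $m=6$, then in places $4$--$8$ the two sequences read either $10010$ and $10101$, or $10011$ and $10100$. The sum of the levels is always at least $4$.

\emph{Third case: $r\ge5$.} We claim that $x$ or $e'$ agrees with $\tau$ in places $10,\ldots,L$. Since $L\ge3\cdot2^{r-2}$, this sequence then has the factor $\tau_{2^{r-1}}\cdots\tau_{3\cdot2^{r-2}}$, and its level is at least $r-1$. The other one is not constant, so the lemma follows.

Call a sequence $y$ \emph{even} (or \emph{odd}) if $y_i+y_{i+1}=1$ for all even (or odd) $i\ge5$. Neither $x$ nor $e'$ is constant in the first five places, so by Lemma \ref{l51} (i) each of them is even or odd. Write $\set{y,y'}=\set{x,e'}$.

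Let $m=3$ or $m=5$. Then $\tau$ is even and $\si^m\ov\tau$ is odd. Among $i=5,\ldots,8$ there are an odd and an even index for which the digits of $S_m$ in places $i$ and $i+1$ do not add up to $2$. So we may assume that $y$ is even and $y'$ is odd. For $i\le L$ put
\[
\de_i:=y_i-\tau_i=\ov{\tau_{i+m}}-y_i'.
\]
For $5\le i<L$ we have $\de_{i+1}=-\de_i$: use the first expression if $i$ is even and the second if $i$ is odd. The seventh digit of $S_m$ is $2$, so $\de_7=0$. Hence $y_i=\tau_i$ for $5\le i\le L$.

Let $m=6$. In places $4$--$10$ the sum reads $2011110$. Suppose that $y$ is odd. Then $y_6=1$ and $y_5'=y_6'=0$, so $y'$ is even. We obtain in turn
\[
y_7'=1,\quad y_7=0,\quad y_8=1,\quad y_8'=0,\quad y_9'=1,\quad y_9=0,\quad y_{10}=1,
\]
a contradiction. So both sequences are even. As $y_4y_5=y_4'y_5'=10$, Lemma \ref{l51} (ii) shows that $(y_{2i})_{i\ge2}$ and $(y'_{2i})_{i\ge2}$ belong to $X$. Moreover $y_{2i}+y_{2i}'=\tau_i+\ov{\tau_{i+3}}$ for $2\le i\le L/2$. The argument for $m=3$ does not use the first place, so it applies to these two sequences. It gives, say, $y_{2i}=\tau_i$ for $5\le i\le L/2$. Since $y$ and $\tau$ are even, the claim follows.
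\end{pf}

\begin{lemma}\label{l64}
Let $r\ge3$ and $e,e'\in X_r$. Suppose that $e=u0x$, where $u1$ is the prefix of $\ov{\al_r}$ of length $m$, and that $x+e'=\al_r+\si^m\ov{\al_r}$. Then $\ell(e)=\ell(e')\ge r-1$.
\end{lemma}

\begin{pf}
Put $h:=2^{r-1}$ and $s:=x+e'$. By Lemma \ref{l52} (iii), a sequence $y$ of level $r$ eventually satisfies $y_i+y_{i+h}=1$, while one of smaller level eventually satisfies $y_i=y_{i+h}$. As $\al_r$ is periodic and has level $r$, we have $s_i+s_{i+h}=2$ for all $i$. So if one of $e,e'$ has level $r$, then so does the other.

Otherwise $s_i=s_{i+h}$, and hence $s_i=1$, for large $i$. Then $x$ and $\ov{e'}$ eventually agree, so $\ell(e)=\ell(e')$. Also $\si^m\al_r=\al_r$, so $2^r$ divides $m$. Therefore $e$ begins with $\ov{\tau_1\cdots\tau_{2^r-1}}$, and $\ell(e)\ge r-1$ by Lemma \ref{l52} (ii).
\end{pf}

\section{The six exceptional cases}\label{s7}

In the rest of the paper $w:=z^2$ and $H:=w/(1-w)$. We put
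\[
g:=\frac H{1-z}=\frac q{(q-1)(q^2-1)},\qquad\eta:=g-1.
\]
Direct computation gives $t=(1-z)(zg+\eta)$ and
\begin{equation}\label{e71}
\frac{(0^a\mu(e))(z)}{1-z}=z^{a-1}\bigl(zg+e(w)\bigr)=z^{a-1}\bigl(g-\ov e(w)\bigr)\in[z^ag,z^{a-1}g].
\end{equation}

Throughout this section $N\ge4$, $q\in[q_N,q_{N+1}]$, and $(c,d)\in X_N\times X_N$ is a representation of $q$. Exchanging $c$ and $d$ if necessary, we write
\begin{equation}\label{e72}
c=0^a\mu(e),\qquad d=0^b\mu(e'),\qquad a\le b,\qquad e,e'\in X_{N-1}.
\end{equation}
On $[q_4,q_{KL}]$ we have $0.5595<z<0.5596$ and $0.0346<\eta<0.0348$.

\begin{lemma}\label{l71}
One of the following holds:
\begin{enumerate}[\upshape(i)]
\item $a=1$ and $e$ begins with $001$;
\item $(a,b)=(1,7)$ and $e$ begins with $000$;
\item $(a,b)$ is one of $(3,3)$, $(2,3)$, $(2,4)$, $(2,5)$, $(2,6)$, or $(a,b)=(1,6)$ and $e$ begins with $000$.
\end{enumerate}
\end{lemma}

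\begin{pf}
We use \eqref{e71}. The inequalities $g>zg+\eta$ and $2z^2g>zg+\eta$ exclude $a=0$ and $a=b=2$. The inequality $z^6g<\eta$ excludes $a=2$, $b\ge7$, and $z^2+z^3<z$ excludes $a\ge3$, $b\ge4$. If $a=1$, then $e(w)+d(z)/(1-z)=\eta<w^2$, so $e$ begins with $00$. If it begins with $000$, then
\[
z^7g<\eta-w^3H\le\frac{d(z)}{1-z}\le\eta<z^5g,
\]
and hence $b=6$ or $b=7$.
\end{pf}

\begin{lemma}\label{l72}
In case \textup{(iii)} of Lemma \ref{l71} we have $\ell(c)+\ell(d)>N$. If moreover $q=q_N$, then $\ell(c)+\ell(d)\ge2N-2$.
\end{lemma}

\begin{pf}
\emph{Step 1: reduction to the expansions of one number.} Put $f:=\ov e$ and $f':=\ov{e'}$. For $a=2$, equation \eqref{e31} reads
\[
q^{b-2}f(w)+f'(w)=g-q^{b-1}\eta<1,
\]
so $f_i=0$ whenever $2i\le b-2$. The other two cases are rewritten in the same way by \eqref{e71}. Each case becomes an equation $s(w)=\gamma$ with $s\in\set{0,1,2}^\f$, or $s(z)=\gamma$ with $s\in\set{0,1}^\f$:
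\[
\begin{array}{c|l|l|c|c}
(a,b)&s&\text{equation}&\gamma\text{ at }q_4&\gamma\text{ at }q_{KL}\\\hline
(3,3)&f+f'&s(w)=(2-q)g-q^2\eta&0.109246721&0.109396309\\
(2,4)&\si f+f'&s(w)=g-q^3\eta&0.836464389&0.836737611\\
(2,6)&\si^2f+f'&s(w)=g-q^5\eta&0.401444237&0.402430613\\
(2,3)&f_1f_1'f_2f_2'\cdots&s(z)=g-q^2\eta&0.923794760&0.923922841\\
(2,5)&f_2f_1'f_3f_2'\cdots&s(z)=g-q^4\eta&0.680386940&0.680917409\\
(1,6)&e_1'e_4e_2'e_5\cdots&s(z)=q^6\eta-g&0.097084104&0.095289804
\end{array}
\]

\emph{Step 2: the first digits of $s$.} Let $\rho_0:=\gamma$. In the first three cases the remainders $\rho_i:=q^2\rho_{i-1}-s_i$ must lie in $[0,2H]\approx[0,0.9115]$. In the other three, the remainders $\rho_i:=q\rho_{i-1}-s_i$ must lie in $[0,1/(q-1)]\approx[0,1.2703]$. Following all digits that these conditions allow, we find that $s$ begins with one of the words below. The marks are explained in Step 3.
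\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{5.6cm}|>{\raggedright\arraybackslash}p{6.6cm}}
$(a,b)$&$q\in[q_4,q_{KL}]$&$q\in[q_5,q_{KL}]$\\\hline
$(3,3)$&$0101012\,[3]$&$01010122\,\dagger$\\\hline
$(2,4)$&$22011\,[3]$&$22011200222\,\dagger$\\\hline
$(2,6)$&$10222\,\dagger$&$10222\,\dagger$\\\hline
$(2,3)$&$1100010\,\dagger$, $110001100\,[4]$, $10111011110\,[3]$, $101111000\,[4]$, $101111001000\,\dagger$
&$1100010\,\dagger$, $1100011000$, $1100011001000\,\dagger$, $101110111101\,\dagger$, $101111000111\,\dagger$, $10111100011011\,\dagger$, $101111001000\,\dagger$\\\hline
$(2,5)$&$100011111\,\dagger$, $10010010\,[4]$, $011111001\,[4]$
&$100011111\,\dagger$, $10010010$, $01111100101\,\dagger$, $0111110011001\,\dagger$\\\hline
$(1,6)$&$000011010\,[4]$, $00001100111\,[3]$, $000011001101\,[3]$
&$00001101000\,\dagger$, $00001100110101\,\dagger$
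\end{tabular}
\end{center}

To verify a column, it suffices to check at the two endpoints of its interval that each omitted digit puts the remainder outside the allowed range, on the same side. Indeed, a bound on $\rho_i$ compares $\gamma$ with the value of $s_1\cdots s_i$ continued by the smallest digit, or by the largest one. This is a sign condition on $F_{\tilde c,\tilde d}(z)$ for two fixed sequences $\tilde c=0^a\mu(\cdots)$ and $\tilde d=0^b\mu(\cdots)$ beginning with $00$, and that function is monotone by Lemma \ref{l31}. So the recursion has to be run only for
\[
q_4\approx1.7872069628,\qquad q_5\approx1.7872316479,\qquad q_{KL}\approx1.7872316502.
\]
Every exclusion holds with a margin greater than $0.009$. For example, in the case $(2,5)$ at $q_{KL}$, the values of $q\rho_{i-1}$ along the word $10010010$ are
\[
1.217,\quad0.388,\quad0.693,\quad1.239,\quad0.426,\quad0.762,\quad1.362,\quad0.647,
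\]
so there is a choice only in places $1$ and $4$.

\emph{Step 3: the marks.} A word marked $\dagger$ cannot occur, since it produces in $e$ or $e'$ a factor excluded by Lemma \ref{l52} (i). A word marked $[k]$ forces $\ell(e)+\ell(e')\ge k$ by Lemma \ref{l52} (ii). In the last three rows this is seen by reading the odd and the even places separately. In the first three rows the digits $0$ and $2$ determine both summands, and in the case $(2,4)$ we also use $f_1=0$.

\emph{Step 4: $N=4$.} The first column gives $\ell(c)+\ell(d)\ge5$. Let $q=q_4$; we must improve each mark $[3]$ to $[4]$. Continuing the recursion at this base, we find that $s$ cannot begin with $0101012$ or $000011001101$, and that the other three words extend only as
\[
220111,\qquad101110111101\,\dagger\ \text{ or }\ 10111011110011\,[4],\qquad000011001111\,[4].
\]
In the case of $220111$, the sequences $f$ and $f'$ begin with $0110$ and $110$. If $\ell(f')=1$, then $f'=11(01)^\f$, so $f$ begins with $0110010$ and $\ell(f)\ge3$. Hence $\ell(c)+\ell(d)\ge6$ in all cases.

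\emph{Step 5: $N\ge5$.} Only two words of the second column can occur. For the first, $f$ and $f'$ begin with $100$ and $10100$. For the second, both begin with $0100$. By Lemma \ref{l51} (ii) we have $c=u\mu^2(\cdots)$ and $d=v\mu^2(\cdots)$, where
\[
(b,u,v)=(3,\ 00,\ 000)\qtq{or}(b,u,v)=(5,\ 0010,\ 0^510).
\]
By \eqref{e51} the sequences $c^*:=u0\tau$ and $d^*:=0^b\si^b\ov\tau$ have the same form. Put $\Delta:=\tau(z)-1=t-\ov\tau(z)$. Since $u1$ is a prefix of $\ov\tau$, we have $c^*(z)+d^*(z)=\ov\tau(z)+z^b\Delta$. The blocks $\mu^2(1)=1001$ and $\mu^2(0)=0110$ differ by the coefficients of $P_2=1-z-z^2+z^3$. Therefore
\[
(1-z^b)\Delta=c(z)-c^*(z)+d(z)-d^*(z)=P_2\sum_i\de_iz^i.
\]
Here $\de_i=\pm1$ if a block in which $c$ differs from $c^*$, or $d$ from $d^*$, starts in place $i$, and $\de_i=0$ otherwise. The blocks of $c$ and those of $d$ start in two adjacent residue classes modulo $4$. So if $L$ is the first index with $\de_L\ne0$, then
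\[
\Bigl|\sum_i\de_iz^i\Bigr|\ge z^L\Bigl(1-\frac{z+z^4}{1-z^4}\Bigr)>z^{L+3}.
\]
On the other hand, Lemma \ref{l61} with $n=N$ and $r=0$ gives $0<\Delta\le P_N\,\tau(z^{2^N})\le P_2z^{2^N}$. Hence $L>2^N-3$, and $c,d$ agree with $c^*,d^*$ in the first $2^N-3$ places. Lemma \ref{l52} (ii) now yields $\ell(c)\ge N$ and $\ell(d)\ge N-1$.
\end{pf}

\section{Proof of Theorems \ref{t12} and \ref{t14}}\label{s8}

We first combine the last two sections.

\begin{proposition}\label{p81}
Let $N\ge4$, and let $(c,d)\in X_N\times X_N$ be a representation of $q\in[q_N,q_{N+1}]$, ordered as in \eqref{e72}.
\begin{enumerate}[\upshape(i)]
\item If $\ell(c)+\ell(d)\le N$, then $c=\Phi^{N-1}(0^\f)$ and $\ell(d)=1$. In particular $\ell(c)+\ell(d)=N$.
\item If $q=q_N$, then $\ell(c)+\ell(d)\ge2N-2$.
\end{enumerate}
\end{proposition}

\begin{pf}
By Lemmas \ref{l71} and \ref{l72} we may assume that $c=\Phi(e)$, where either $e$ begins with $001$, or $e$ begins with $000$ and $d=0^6\Phi(e')$.

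(i) In the second case, Lemmas \ref{l62} (ii) and \ref{l63} with $n=1$ and $m=3$ give $\ell(c)+\ell(d)\ge N+1$. So $e$ begins with $001$.

Since $d$ is not constant, $c\in X_{N-1}$. From $c(z)<t\le\ov{\al_{N-1}}(z)$ we get $c<\Phi^{N-1}(1^\f)$. By Lemma \ref{l51} (iii) it follows that $c\le\Phi^{N-1}(0^\f)<\ov\tau$. Hence $e<\ov\tau$, and $e$ begins with $00100$, $001010$ or $001011$. In the last case Lemma \ref{l51} gives $e=\Phi(\tilde e)$, where $\tilde e$ again begins with $001$, is smaller than $\ov\tau$, and has smaller level. After finitely many such steps, and renaming, we have $c=\Phi^n(e)$ with $n\ge1$, where $e$ begins with $00100$ or $001010$.

Put $r:=N-n$, so that $1\le\ell(e)\le r-1$. If $r\ge3$, then Lemmas \ref{l62} and \ref{l63} give $\ell(c)+\ell(d)\ge2n+r>N$. Hence $r=2$ and $\ell(e)=1$. Then $e=00(10)^\f=\Phi(0^\f)$, and so $c=\Phi^{N-1}(0^\f)$.

(ii) Put $r:=N-1$. By Lemma \ref{l61} we have $e(w)<\eta_1=\ov{\al_r}(w)$. So $e=u0x$ for some prefix $u1$ of $\ov{\al_r}$. In both cases Lemma \ref{l62} with $n=1$ gives \eqref{e63}. By Lemma \ref{l64} we get $\ell(c)=\ell(d)\ge N-1$.
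\end{pf}

The sequences of level one that begin with $00$ are
\[
d^i:=0^{i+1}(10)^\f,\quad i\ge1,\qtq{and}d^i(z)=z^iH=(1-z)z^ig.
\]
For $c=\Phi^{n-1}(0^\f)$, the equation $F_{c,d^i}(z)=0$ is exactly \eqref{e11}. By Lemma \ref{l31} it has at most one root $q\ge q_2$, and this root is strictly increasing in $i$.

\begin{lemma}\label{l82}
Let $n\ge4$ and $i\ge1$. Equation \eqref{e11} has a root in $[q_n,q_{n+1}]$ if and only if $2^n<i\le3\cdot2^{n-1}$, and this root is never an endpoint.
\end{lemma}

\begin{pf}
Let $c:=\Phi^{n-1}(0^\f)$ and $W:=z^{2^{n-1}}<0.01$. By Lemma \ref{l61},
\[
t-c(z)=P_{n-1}\frac{W^2}{1-W^2}\ \text{ at }q_n,\qquad t-c(z)=P_{n-1}\frac{W^3+W^4}{1-W^4}\ \text{ at }q_{n+1}.
\]
We have $0.27<P_{n-1}<0.273$, $zH<0.256$ and $H>0.45$. So $t-c(z)$ lies strictly between $zHW^2$ and $HW^2$ at $q_n$, and strictly between $zHW^3$ and $HW^3$ at $q_{n+1}$. Thus $F_{c,d^i}$ vanishes at neither base. It is positive at $q_n$ exactly when $i>2^n$, and negative at $q_{n+1}$ exactly when $i\le3\cdot2^{n-1}$. Now apply Lemma \ref{l31}.
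\end{pf}

It remains to consider the two intervals below $q_4$.

\begin{lemma}\label{l83}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $E_{2,2}\cap(q_2,q_3)$ has two elements.
\item $E_{3,4}$ is empty, and $E_{3,3}$ consists of seven points of $(q_3,q_4)$: the roots
\[
r_{3,9}\approx1.78507,\quad r_{3,10}\approx1.78615,\quad r_{3,11}\approx1.78676,\quad r_{3,12}\approx1.78709,
\]
and three others, approximately $1.78586$, $1.78705$ and $1.78712$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) The pair $(d^i,d^k)$ with $i\le k$ represents $q$ when $z^i+z^k=(2-q)(q+1)$. The right side is about $0.67528$ at $q_2$ and $0.59981$ at $q_3$. The pair $(i,k)=(1,4)$ gives $q_2$ itself. Comparing signs at the endpoints leaves only $(2,2)$ and $(1,5)$, with roots near $1.7693$ and $1.7770$.

(ii) We look for the pairs $(c,d^i)$ with $c=0^a\mu(e)$ and $e\in X_1$ such that $F_{c,d^i}$ is nonnegative at $q_3$ and nonpositive at $q_4$. By \eqref{e71}, the equation $F_{c,d^i}(z)=0$ reads
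\[
z^{a-1}\bigl(zg+e(w)\bigr)=zg+\eta-z^ig.
\]
For each $i$ the right side lies inside the same interval $(z^ag,z^{a-1}g)$ at $q_3$ and at $q_4$. This determines $a$. Solving for $e(w)$ or $\ov e(w)$ gives the values below.
\[
\begin{array}{c|c|c|c|c}
i&a&&q_3&q_4\\\hline
1&6&e(w)&0.16016&0.05432\\
2&3&\ov e(w)&0.09343&0.10925\\
3&2&\ov e(w)&0.25359&0.26188\\
4&2&\ov e(w)&0.10987&0.11919\\
5&2&\ov e(w)&0.02934&0.03935\\
6&1&e(w)&0.00885&0.00298
\end{array}
\qquad
\begin{array}{c|c|c|c|c}
i&a&&q_3&q_4\\\hline
7&1&e(w)&0.02302&0.01697\\
8&1&e(w)&0.03096&0.02479\\
9&1&e(w)&0.03541&0.02917\\
12&1&e(w)&0.04008&0.03376\\
13&1&e(w)&0.04052&0.03419\\
\f&1&e(w)&0.04108&0.03473
\end{array}
\]
For $i\ge6$ the entry is $\eta-z^ig$, which increases with $i$. All entries lie in $(0,w)$. So the sequence in question ($e$ or $\ov e$) must be $0^{k-1}(10)^\f$ with $k\ge2$. Its value $w^k/(1-w^2)$ is as follows.
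\[
\begin{array}{c|ccccc}
k&2&3&4&5&6\\\hline
q_3&0.10937&0.03434&0.01078&0.00339&0.00106\\
q_4&0.10867&0.03402&0.01065&0.00333&0.00104
\end{array}
\]
Comparing the tables, we see that equality never holds at an endpoint, and that the sign changes exactly for
\[
(i,k)=(1,2),\ (5,3),\ (6,5),\ (2,2),\ (9,3),\ (10,3),\ (11,3),\ (12,3).
\]
In each case $\ell(c)=2$, so $E_{3,4}$ is empty. The first two pairs are
\[
\bigl(0^6(0110)^\f,\ 001010(10)^\f\bigr)\qtq{and}\bigl(001010(0110)^\f,\ 0^6(10)^\f\bigr).
\]
They have the same sum, and so they give the same base, near $1.78586$. The next two give the bases near $1.78705$ and $1.78712$. In the last four $c=\Phi^2(0^\f)$, and we obtain $r_{3,9},\ldots,r_{3,12}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t14}]
Every representation of $q_n$ in $X_n\times X_n$ satisfies $\ell(c)+\ell(d)\ge2n-2$. This is trivial for $n=2$. It follows from Lemma \ref{l83} (ii) for $n=3$, and from Proposition \ref{p81} (ii) for $n\ge4$. Hence $q_n\notin E_{n,3}$, and $q_n\notin E_{n-1,1}$ if $n\ge3$.

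By Lemma \ref{l32} (i) and (ii), the second relation shows that $\bb_2$ does not accumulate at $q_n$ from the left. For $n=2$ this is Sidorov's result. In the same way, the first relation shows that $\bb_2^{(2)}$ does not accumulate at $q_n$ from the right. So $q_n\notin\bb_2^{(3)}$, while $q_n\in\bb_2^{(2)}$ by Theorem \ref{t11} (ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{t12}]
The set $E_{k,k+1}$ is empty for every $k\ge2$. This is trivial for $k=2$, and it follows from Lemma \ref{l83} (ii) and Proposition \ref{p81} (i) for $k\ge3$. Recall that $\bb_2$ has only one point below $q_2$, and that no $q_k$ lies in $\bb_2^{(3)}$. Hence Lemma \ref{l32} (ii) gives
\[
\bb_2^{(n)}\cap(1,q_{n+1}]=E_{n,n}\cap(q_n,q_{n+1})\qtq{for all}n\ge3.
\]
The right side is determined by Lemma \ref{l83} (ii) for $n=3$, and by Proposition \ref{p81} (i) and Lemma \ref{l82} for $n\ge4$. This proves (i) and (ii).

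The set $K_n:=\bb_2\cap(1,q_{n+1}]$ is countable and compact, and $q_{n+1}$ is isolated in it by Theorem \ref{t14}. So its $n$th derived set is $\bb_2^{(n)}\cap(1,q_{n+1})$, and this set has $m_n$ points. For $n=2$ these are $q_2$ and the two points of Lemma \ref{l83} (i). By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, a countable compact set of reals whose $n$th derived set has exactly $m$ points, with $0<m<\f$, is homeomorphic to $\omega^n\cdot m+1$. This proves (iii).
\end{pf}

\section{Final remarks}\label{s9}

The base near $1.78586$ in Lemma \ref{l83} has two representations that are not related by exchanging $c$ and $d$. This already answers Q6. The number of representations can even be infinite.

\begin{example}\label{ex}
For $k\ge1$ let $e:=0^k(10)^\f$, and put
\[
c:=0\mu\bigl(000\mu(0e)\bigr)=00101010110\,\mu^2(e),\qquad d:=0^7\mu\bigl(11\mu(\ov e)\bigr)=00000001010\,\mu^2(\ov e).
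\]
Both sequences belong to $X_3$ by Lemma \ref{l51}, and their sum $00101011120\,1^\f$ does not depend on $k$. For all these pairs, \eqref{e31} becomes
\[
q^{11}=q^{10}+q^9+q^7+q^5-q+1.
\]
This equation has a root $q\approx1.787194$ in $(q_3,q_4)$. So this base has infinitely many representations in $\uu_q'\times\uu_q'$.
\end{example}

The example shows that the finiteness statement in \cite[Lemma 7.7]{KK} does not hold as stated. That lemma is not used in the proofs of the results quoted in Theorem \ref{t11}.

Of the questions on $\bb_2$ in \cite{KK}, the following one is not settled here.

\medskip
{\bf Question 1}. What is the left endpoint of the largest interval $[q,2]$ contained in $\bb_2$?
\medskip

Theorem \ref{t15} suggests two more.

\medskip
{\bf Question 2}. What is the supremum of the isolated points of $\bb_2$? It lies in $(q_{KL},\varphi_3]$.

\medskip
{\bf Question 3}. In a component with $p_0>1$, which is the largest finite rank that occurs in $(p_n,p_{n+1})$? For $n\ge2$ and components close to $q_{KL}$, the arguments of Sections \ref{s3} and \ref{s4} place it between $n-1$ and $2n-2$.

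\end{document}
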